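# Global canards and resonance for singularly perturbed systems with real spectrum

Claude

*Autonomous unpublished manuscript*

## 1. Summary.

This paper is about the passage from formal or local solutions to global ones for analytic systems

$$\varepsilon y'=\Phi(x,y,\varepsilon),\qquad y\in\mathbb C^n,\quad x\in J=[a,b],\quad \varepsilon>0 .\tag{1.1}$$

Let $y_0$ be a slow curve, $\Phi(x,y_0(x),0)=0$, and put $A(x)=\partial_y\Phi(x,y_0(x),0)$. The zeros of $\det A$ are the *turning points*. A *canard* on an interval is a family of solutions tending to $y_0$ uniformly on that interval.

A formal solution without poles gives approximate solutions with error $e^{-c/\varepsilon}$, where $c$ may be very small. This is enough to produce a canard near a turning point. On a long interval, errors are amplified by $e^{C/\varepsilon}$ with $C\gg c$, and the canard may be stopped at a *buffer point*.

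For a real scalar equation with one turning point, Fruchard and Schäfke [7, 8] and De Maesschalck [6] proved, under various hypotheses on that point, that there is no buffer point. The linear counterpart is Matkowsky's conjecture on resonance, proved by Sibuya [15] and Lin [10]. Results of this kind are the main applications of the combined expansions of [8]. Their proofs use the fact that the obstruction to a canard is a single function of $\varepsilon$.

We prove the corresponding theorem in every dimension, with no assumption on the number or the type of the turning points.

*Suppose that the eigenvalues of $A(x)$ are real for $x\in J$, and that (1.1) has a formal solution $\hat y=\sum y_k(x)\varepsilon^k$ of Gevrey order 1 along $J$.*

1. *For all small $\varepsilon>0$ outside a set $E$ with $\int_E d\varepsilon/\varepsilon<\infty$, there is a solution on the whole of $J$ with asymptotic expansion $\hat y$. It may be complex valued.*
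2. *If the eigenvalues are also simple, then $E$ is empty, and the solution can be chosen real when $\Phi$ and $\hat y$ are real.*

When $\det A\not\equiv0$, the Gevrey property is automatic, and the hypothesis only says that the $y_k$ have no poles. Part 1 allows eigenvalues that cross, form Jordan blocks or vanish identically, so it also covers systems with several slow variables.

Three examples show that the restrictions in part 1 are needed. An arbitrarily small imaginary part in the spectrum can create a buffer point. Exceptional values of $\varepsilon$ do occur. A real system can have complex global canards and no real one.

The proof makes no analysis of the turning points. For $\varepsilon$ close to the imaginary axis, a real spectrum produces little amplification, and a global solution exists. We express the existence of a global solution by finitely many polynomial equations whose coefficients are bounded holomorphic functions on a half-plane. Such a function has the same exponential order in every direction. Elimination theory for valued fields then carries solvability from a nearly imaginary direction to the real one.

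We give three applications: smooth local canards of nonlinear systems are global; so are bounded local solutions of linear systems at arbitrarily degenerate points of loss of stability; and Matkowsky's condition implies resonance for systems. Non-smooth canards at a general nonlinear turning point are not covered.

**Keywords:** turning point, canard, buffer point, resonance, Gevrey series, valued field.

**AMS classification:** 34E17, 34E20, 34M60, 30D15, 12J10.

## 2. Three introductory examples.

Throughout, "bounded" means bounded uniformly in $\varepsilon$, and "Gevrey" means $|y_k|\le C^{k+1}k!$ on a fixed complex neighbourhood. The Gevrey properties used in this section follow from Lemma 3.2.

### 2.1. First example.

This one is classical [14, 12]. For $\omega>0$, the equation $\varepsilon y'=2(x+i\omega)y+\varepsilon$ has a Gevrey formal solution along every real interval. Multiply it by $e^{-(x^2+2i\omega x)/\varepsilon}$ and integrate. A solution bounded on $[-b,b]$ would give
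$$\sqrt{\pi\varepsilon}\,e^{-\omega^2/\varepsilon}=O(e^{-b^2/\varepsilon}).$$
There is therefore none if $b>\omega$.

### 2.2. Second example.

Let $g(x)=\sum_{k\ge1}e^{-k^2}\sin kx$, and consider on $[-\pi,2\pi]$ the linear system
$$\varepsilon v'=w,\qquad \varepsilon w'=\varepsilon(g-v),\qquad \varepsilon p_\pm'=\pm p_\pm\sin x+v .$$
Its eigenvalues are $0,0,\pm\sin x$. The equation $\varepsilon v''+v=g$ has the formal solution
$$\hat v=\sum_{j\ge0}\varepsilon^j\sum_{k\ge1}k^{2j}e^{-k^2}\sin kx=\hat V(\cos x)\sin x ,$$
where $\hat V$ has entire coefficients and is Gevrey on compact sets. The substitution $p_\pm=P_\pm(\cos x)$ gives $\varepsilon P_\pm'\pm P_\pm=-\hat V$, an equation without turning points. So the system has a Gevrey formal solution.

Now let $\varepsilon=1/k^2$. Every solution has
$$v=v_*+\big(\alpha-\tfrac k2e^{-k^2}x\big)\cos kx,$$
with $\alpha$ constant and $v_*$ odd and $2\pi$-periodic. Put
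$$I=\int_{-\pi}^{\pi}e^{k^2\cos x}\cos kx\,dx\sim\sqrt{2\pi/e}\;e^{k^2}/k .$$
Integrate $\varepsilon(e^{\pm\cos x/\varepsilon}p_\pm)'=e^{\pm\cos x/\varepsilon}v$ over $[-\pi,\pi]$ for the upper sign and over $[0,2\pi]$ for the lower sign. If $p_\pm$ are bounded, we get
$$\alpha I=O(e^{-k^2}),\qquad \big(\alpha-\tfrac{\pi k}2e^{-k^2}\big)I=O(e^{-k^2}).$$
These are incompatible. There is no bounded solution along the sequence $\varepsilon=1/k^2$.

### 2.3. Third example.

We recall that $\varepsilon y'=\pm2xy+f$ has a formal solution without a pole at $0$ exactly when $\langle f\rangle_\pm=0$, where
$$\langle x^{2k}\rangle_\pm=(2k-1)!!\,(\pm\varepsilon/2)^k,\qquad \langle x^{2k+1}\rangle_\pm=0 .$$
Indeed, this functional vanishes on the image of $\varepsilon\partial_x\mp2x$, and the equation can always be solved after subtracting a series with constant coefficients from $f$.

Let $h(x)=1/(1+x^2)$ and start with
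$$\varepsilon\alpha'=0,\qquad \varepsilon u'=-2xu+\varepsilon(\alpha-h).\tag{2.1}$$
There is a formal solution without poles, with $\hat\alpha=\sum(2k-1)!!\,(\varepsilon/2)^k$. This series is the expansion of $\mu(\varepsilon)=\frac2\varepsilon\int_0^1e^{(x^2-1)/\varepsilon}dx$.

Differentiation in $r$ shows that
$$\int_0^1e^{r^2(1+x^2)}h(x)\,dx=\frac\pi4+\Big(\int_0^re^{x^2}dx\Big)^2 .$$
Since $u(1)-u(-1)=2\int_0^1e^{(x^2-1)/\varepsilon}(\alpha-h)\,dx$, every solution of (2.1) satisfies
$$\alpha^2-\frac2\varepsilon\big(u(1)-u(-1)\big)=(\alpha-\mu)^2+\frac\pi\varepsilon e^{-2/\varepsilon}.\tag{2.2}$$
We add two equations which force the left side to be very small.

Let $\mathbb E$ be the mean in $\xi$ for the weight $(\pi\varepsilon)^{-1/2}e^{-\xi^2/\varepsilon}$, and put $w(X,\tau)=\mathbb E\,u(X+\sqrt\tau\,\xi)$. Then
$$w_\tau=\tfrac\varepsilon4w_{XX},\qquad \varepsilon(1+\tau)w_X=-2Xw+\varepsilon\alpha-\varepsilon\,\mathbb E\,h(X+\sqrt\tau\,\xi).$$
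Along $X=\sqrt{1+\tau}$, it follows that $\frac d{d\tau}(Xw)=-\frac\varepsilon{4X}\mathbb E\,h'(X+\sqrt\tau\,\xi)$. Hence
$$u(1)=\mathbb E\big[\sqrt2\,u(\sqrt2+\xi)+\varepsilon\chi(\xi)\big],\qquad \chi(\xi)=\int_0^1\frac{h'(\sqrt{1+\tau}+\sqrt\tau\,\xi)}{4\sqrt{1+\tau}}\,d\tau .$$
The function $\chi$ is holomorphic and bounded in a strip around $\mathbb R$. The same identity holds for the solution $-u(-x)$. Complete (2.1) by
$$\varepsilon p_\pm'=2(x\mp\sqrt2)p_\pm+f_\pm,\qquad f_\pm=\pm\sqrt2\,u+\varepsilon\chi(\pm x-\sqrt2)-\tfrac\varepsilon4\alpha^2 .$$
The eigenvalues of the full system are $0$, $-2x$ and $2(x\mp\sqrt2)$.

The Gaussian mean of $f_\pm$ about $\pm\sqrt2$ equals $\pm u(\pm1)-\varepsilon\alpha^2/4$. For $\alpha=\mu$ and $u$ odd, it is exponentially small by (2.2). So the formal means vanish, and the full system has a real Gevrey formal solution along $[-4,4]$.

For a solution bounded on $[-4,4]$, the two means are $O(e^{-6/\varepsilon})$, because $(4-\sqrt2)^2>6$. Then (2.2) gives
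$$(\alpha-\mu)^2\sim-\frac\pi\varepsilon e^{-2/\varepsilon}.$$
No such solution is real.

## 3. Quasi-solutions: general study.

### 3.1. Notation.

The function $y_0$ is Hölder continuous, and $\Phi$ is holomorphic near the set of points $(x,y_0(x),0)$, $x\in J$. We use the maximum norm on $\mathbb C^n$.

The system is *affine* if $\Phi=A(x,\varepsilon)y+h(x,\varepsilon)$. In this case $A(x)=A(x,0)$, and **all conditions of closeness to $y_0$ below are to be omitted**. They serve only to control $\partial_y\Phi$.

We write $z=1/\varepsilon$ and $t=\operatorname{Re}z$. A function is *flat* if it is $O(e^{-c|z|})$ for some $c>0$, uniformly in $x$. A set $E$ of positive values of $z$, or of $\varepsilon$, is *thin* if $\int_E dz/z<\infty$.

The letter $\mathbb H$ denotes a domain
$$\mathbb H=\{z:\ |z|>R,\ \operatorname{Re}z>|z|^\beta\},\qquad 0<\beta<1 .$$
To *shrink* $\mathbb H$ is to increase $R$ and $\beta$, keeping $\beta<1$. We shall do so finitely many times. Given $\gamma<1$ and $C,\eta>0$, we have $C|z|^\gamma\le\eta t$ on $\mathbb H$ after shrinking.

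### 3.2. Quasi-solutions.

**Definition 3.1.** Let $S_l=\{|z|>R,\ \arg z\in I_l\}$, where finitely many open intervals $I_l$ cover $]-\frac\pi2,\frac\pi2[$ and $0\in I_0$. A *quasi-solution* on $J$ is a family of continuous functions $y^l$ on $J\times S_l$, holomorphic in $z$ and piecewise $C^1$ in $x$, such that:

- $y^l-y_0=O(|z|^{-\kappa})$ for some $\kappa>0$;
- $\partial_xy^l-z\Phi(x,y^l,1/z)$ is flat;
- $y^l-y^k$ is flat on $S_l\cap S_k$.

It is *real* if $\operatorname{Im}y^0$ is flat on the positive axis.

We take $\kappa\le\frac12$, and so small that $A$ is Hölder of exponent $\kappa$. Finitely many flat jumps in $x$ can be allowed, since subtracting step functions removes them.

The next lemma is classical; the proof of (a) uses the Nagumo norms of [4].

**Lemma 3.2.** *(a) Let $y_0$ be an analytic slow curve with $\det A\not\equiv0$. There is a unique formal solution starting with $y_0$. Its coefficients are meromorphic on a fixed neighbourhood of $J$, with poles only at zeros of $\det A$. It is Gevrey on every compact set on which no coefficient has a pole. This remains true if $\Phi$ also depends holomorphically on finitely many given Gevrey series.*

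*(b) A formal solution which is Gevrey near $J$ is the expansion of a quasi-solution, real if the system and the series are real.*

*Proof.* (a) The recursion has the form $Ay_k=g_k$, where $g_k$ depends on the earlier coefficients. Take a small disc on whose closure $A$ is invertible, and let $d(x)$ be the distance to its boundary. The norms $\|u\|_k=\sup d^k|u|$ satisfy $\|u'\|_{k+1}\le e(k+1)\|u\|_k$. Thus
$$\Big\|\sum u_k\varepsilon^k\Big\|=\sum\|u_k\|_k\,\rho^k/k!$$
is a Banach algebra norm for which $\varepsilon\partial_x$ has norm at most $e\rho$. A fixed Gevrey series without constant term has norm $O(\rho)$. For small $\rho$, the equation
$$u=A^{-1}\big(\varepsilon u'+\varepsilon y_0'-\Phi(x,y_0+u,\varepsilon)+Au\big)$$
is solved by contraction in a small ball of series without constant term. Near a zero of $\det A$ which is not a pole, apply the maximum principle on a small circle.

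(b) For $l=0,\pm1$ and $|\arg z-l\pi/2|<\pi/3$, take the truncated Laplace transforms
$$y^l=y_0+\int_0^{\rho e^{-il\pi/2}}e^{-z\zeta}\sum_{k\ge1}y_k\frac{\zeta^{k-1}}{(k-1)!}\,d\zeta ,$$
with $\rho$ small. They have $\hat y$ as Gevrey expansion on a complex neighbourhood of $J$. Their differences and their residuals have Gevrey expansion zero, hence are flat. ∎

We call these $y^l$ the *realizations* of the Gevrey series.

### 3.3. Growth estimates.

**Lemma 3.3.** *Let $B_0$ be a matrix function on a compact interval, Hölder of exponent $\kappa\le\frac12$, whose eigenvalues have real part at most $\mu$. Let $r\ge2$ and $|B-B_0|\le Kr^{-\kappa}$. Then the solutions of $w'=rBw$ satisfy, for $x\ge x'$,*
$$|w(x)|\le\exp\big(\mu r(x-x')+Cr^\gamma\big)|w(x')|,\qquad \gamma=1-\frac\kappa{2n}.$$
*The constant $C$ depends only on $n,\kappa,K$, the length of the interval and the Hölder norm of $B_0$.*

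*Proof.* Put $\rho=r^{-\kappa/(2n)}$ and cut the interval into $O(r^{1/2})$ pieces of length at most $r^{-1/2}$. On each piece, $B$ is within $O(\rho^n)$ of one value of $B_0$. Make that value upper triangular by a unitary matrix, then conjugate by $\operatorname{diag}(1,\rho,\dots,\rho^{n-1})$.

In this basis, $B$ is a diagonal matrix with real parts at most $\mu$, plus $O(\rho)$. The Euclidean norm therefore grows at a rate at most $r(\mu+C\rho)$. Each change of basis costs a factor at most $\rho^{1-n}$. Finally, $r\rho+r^{1/2}\log r=O(r^\gamma)$. ∎

**Corollary 3.4.** *Suppose the eigenvalues of $A$ are real and of modulus at most $L$. Given $K,\eta>0$, the following holds for $z\in\mathbb H$ after shrinking.*

*Let $\tilde y$ be piecewise $C^1$ on $[x',x'']\subset J$, possibly with jumps, and let $|\tilde y-y_0|\le K|z|^{-\kappa}$. Let $y$ be the solution with a given value at $x'$, and put*
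$$d=|y(x')-\tilde y(x')|+\sum|\text{jumps of }\tilde y|+\int_{x'}^{x''}|\tilde y'-z\Phi(x,\tilde y,1/z)|\,dx .$$
*If $d_1=d\,e^{(L(x''-x')+\eta)t}<|z|^{-\kappa}$, then $y$ exists on $[x',x'']$ and $|y-\tilde y|\le d_1$ there.*

*Proof.* As long as $|y-\tilde y|\le|z|^{-\kappa}$, the difference solves an inhomogeneous linear system with matrix $z(A+O(|z|^{-\kappa}))$. The eigenvalues of $zA$ have real part at most $Lt$. Apply Lemma 3.3 with $r=|z|$, then variation of constants and continuity in $x$. ∎

### 3.4. Flat functions.

**Lemma 3.5.** *Let $f^l$ be holomorphic on $S_l$, where the union of the $I_l$ is an interval. Suppose that $|f^l|\le e^{C|z|^\gamma}$ with $\gamma<1$, and that the differences $f^l-f^k$ are flat. If $f^0$ is flat on the positive axis outside a thin set, then each $f^l$ is flat on every closed subsector of $S_l$.*

*Proof.* For small $\alpha>0$, consider the domain $r/2<|z|<2r$, $0<\arg z<\alpha$. Seen from $re^{i\alpha/2}$, the part of $[r/2,2r]$ outside the thin set has harmonic measure at least some $\omega>0$ for all large $r$. The two-constants theorem gives
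$$|f^0(re^{i\alpha/2})|\le e^{-c\omega r/2+C'r^\gamma}.$$
The same argument spreads flatness from this ray to the closed subsectors of $S_0$, then through the overlaps to the other sectors. ∎

## 4. A transfer theorem.

### 4.1. Bounded functions on a half-plane.

We use the following theorem of Ahlfors and Heins [2]; see also [9].

*Let $f\not\equiv0$ be holomorphic with $|f|\le1$ on $\operatorname{Re}s>0$, and put*
$$m(f)=\inf_s\frac{-\log|f(s)|}{\operatorname{Re}s}\in[0,\infty[ .$$
*On each ray $\arg s=\theta$, $|\theta|<\pi/2$, the quotient $\log|f(s)|/\operatorname{Re}s$ tends to $-m(f)$ as $|s|\to\infty$ outside a thin set.*

Let $\mathbb H$ have exponent $\beta$, and choose $\beta<\beta_1<1$. For large $R_1$, the function
$$\psi(s)=s+R_1+(s+R_1)^{\beta_1}$$
maps the half-plane into $\mathbb H$, because $\operatorname{Re}\psi(s)\ge\cos(\beta_1\pi/2)|s+R_1|^{\beta_1}$.

Let $\Gamma_\theta$ be the image of the ray $\arg s=\theta$. On it, $z\sim s$ and $t\sim\operatorname{Re}s$. The curve $\Gamma_0$ is a real half-line, and on the real axis $\psi$ preserves thinness.

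If $\mathbb H'$ has exponent greater than $\beta_1$ and large radius, every $z\in\mathbb H'$ is of the form $\psi(s)$ with $|s-z|\le R_1+2|z|^{\beta_1}=o(t)$. This follows by solving $\sigma=z-\sigma^{\beta_1}$ by contraction. Applying the theorem above to $f\circ\psi$, we obtain the following.

**Lemma 4.1.** *(a) To each bounded holomorphic $f\not\equiv0$ on $\mathbb H$ corresponds a number $m(f)\in[0,\infty[$, independent of $\theta$, such that $\log|f|/t\to-m(f)$ along $\Gamma_\theta$ outside a thin set of values of $|s|$.*

*(b) Given $0<m'<m$, there is a smaller domain $\mathbb H'$ with this property. If $f$ is holomorphic with $|f|\le1$ on $\mathbb H$, and $f=O(e^{-mt})$ along one $\Gamma_\theta$, then $|f|\le e^{-m't}$ on $\mathbb H'$.*

We put $m(0)=\infty$.

### 4.2. Statement and proof of the theorem.

**Theorem 4.2.** *Consider finitely many polynomials in $X\in\mathbb C^d$ whose coefficients are bounded holomorphic functions on $\mathbb H$. Suppose that, for some $|\theta|<\pi/2$ and all large $z\in\Gamma_\theta$, they have a common zero with $|X|\le1$.*

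*Then there is a thin set $E$ such that, for every $\eta>0$ and all large real $z\notin E$, they have a common zero with $|X|\le e^{\eta z}$.*

*Remark.* The proof uses quantifier elimination for algebraically closed valued fields [13, 17], in the following form. Let $P_i(c,X)$ be polynomials with integer coefficients. There are finitely many $F_j,G_j\in\mathbb Z[c]$ and a Boolean combination $\mathcal B(c)$ of the conditions $G_j(c)\in F_j(c)\mathcal O$ with this property: for every algebraically closed field $K$, every valuation ring $\mathcal O\ne K$ of $K$ and every tuple $c$ in $K$, the $P_i(c,\cdot)$ have a common zero in $\mathcal O^d$ if and only if $\mathcal B(c)$ holds.

*Proof.* Let $c(z)$ be the list of coefficients of our polynomials. The functions $f_j=F_j(c(z))$ and $g_j=G_j(c(z))$ are bounded and holomorphic on $\mathbb H$. Call a sequence $z_k\to\infty$ on $\Gamma_\theta$ or on $\Gamma_0$ *admissible* if it avoids the thin sets that Lemma 4.1(a) attaches to these finitely many functions. Let $E$ be the union of those sets on $\Gamma_0$.

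Take an admissible sequence and a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. The ultrapower $K=\mathbb C^{\mathbb N}/\mathcal U$ is algebraically closed. The set
$$\mathcal O=\Big\{(\xi_k):\ \lim_{\mathcal U}\frac{\log|\xi_k|}{\operatorname{Re}z_k}\le0\Big\}$$
is a proper subring, and it contains $\xi$ or $1/\xi$ for each $\xi\neq0$. So it is a valuation ring.

By admissibility, $(g_j(z_k))\in(f_j(z_k))\mathcal O$ holds exactly when $m(g_j)\ge m(f_j)$. The truth value of $\mathcal B$ at $(c(z_k))$ is therefore the same for all admissible sequences, on both curves.

On $\Gamma_\theta$, the hypothesis provides a common zero in $\mathcal O^d$, so $\mathcal B$ is true. Suppose the conclusion failed for some $\eta$. There would be an admissible sequence on $\Gamma_0$ such that, for every $k$, no common zero satisfies $|X|\le e^{\eta z_k}$. For this sequence there would be no common zero in $\mathcal O^d$, and $\mathcal B$ would be false. ∎

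## 5. Quasi-solutions and singularly perturbed systems.

### 5.1. Statement of the theorems and beginning of the proof.

**Theorem 5.1.** *Suppose that the eigenvalues of $A(x)$ are real for all $x\in J$, and that (1.1) has a quasi-solution $(y^l)$ on $J$. Then, for all small $\varepsilon>0$ outside a thin set, (1.1) has a solution $y$ on $J$ such that $y-y^0$ is flat.*

**Theorem 5.2.** *Suppose in addition that $A$ is Lipschitz and has simple eigenvalues at every point of $J$. Then there is a solution on $J$, holomorphic in $z$ on some domain $\mathbb H$, such that $y-y^l=O(e^{-\delta t})$ on $\mathbb H\cap S_l$ for some $\delta>0$.*

*If the system and the quasi-solution are real, then for every small $\varepsilon>0$ there is a real solution with $y-y^0$ flat.*

*Remarks.* 1. Together with Lemma 3.2(b), these theorems give the statement of the Summary.

2. For a real affine system and a real quasi-solution, the solution in Theorem 5.1 can be made real by taking its real part.

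The two proofs share three preliminary steps. Let the flat terms of Definition 3.1 be $O(e^{-c|z|})$, put $\delta=c/10$, and let $L$ bound the moduli of the eigenvalues.

**One holomorphic approximation.** Choose rays $\ell_l$ which cut the right half-plane into consecutive angles, each contained in one of the sectors. Number these sectors so that $\ell_l\subset S_l\cap S_{l+1}$. Consider the Cauchy–Heine integral
$$H(x,z)=\sum_l\frac1{2\pi i}\int_{\ell_l}\frac{e^{5\delta\zeta}(y^{l+1}-y^l)(x,\zeta)}{\zeta-z}\,d\zeta ,$$
taken from a fixed radius to infinity. The numerators are $O(e^{-c|\zeta|/2})$. So $H$ is bounded for large $|z|$, as one sees near the rays by deforming them slightly. Its jump across $\ell_l$ is the corresponding numerator.

The functions $y^l-e^{-5\delta z}H$ therefore fit together into a single function $Y(x,z)$, holomorphic on $\mathbb H$, with
$$|Y-y^l|\le Ce^{-5\delta t}\quad\text{on }J\times(\mathbb H\cap S_l).\tag{5.1}$$

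**A nearly imaginary direction.** Fix $\theta_*\in\,]0,\pi/2[$ with $c/\cos\theta_*>L(b-a)+7\delta$. Let $|z|$ be large and $\arg z$ close to $\theta_*$. Apply Corollary 3.4 on the whole of $J$, with $\tilde y=y^l$, $\eta=\delta$ and initial value $y^l(a)$. It gives a solution $y^*$ such that
$$|y^*-Y|\le Ce^{-5\delta t}\quad\text{on }J.\tag{5.2}$$

**Short intervals.** Choose $a=b_0<\dots<b_M=b$ with $L(b_{j+1}-b_j)\le\delta/2$. Corollary 3.4 with $\eta=\delta/4$, together with (5.1), shows the following for $k\in\{2,4\}$ and all $z\in\mathbb H$, after shrinking. A solution with $|y-Y|\le e^{-k\delta t}$ at $b_j$ exists up to $b_{j+1}$, and
$$|y-Y|\le e^{-(k-1)\delta t}\quad\text{on }[b_j,b_{j+1}].\tag{5.3}$$

### 5.2. Arbitrary real spectrum.

*Proof of Theorem 5.1.* Put $q=e^{-\delta z}$ and $Y_j=Y(b_j,z)$. For $|v|\le1$, take the solution with value $Y_j+q^2v$ at $b_j$, and write its value at $b_{j+1}$ as $Y_{j+1}+\phi_j(v,z)$. By (5.3), $\phi_j$ is holomorphic and bounded by $1$ on the product of the unit polydisc and $\mathbb H$.

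Choose an integer $N$ with $(N-3)\delta\ge L(b-a)$. Let $P_j(v,z)$ be the Taylor polynomial of $\phi_j$ of degree $N$ in $v$. By Cauchy's inequalities, its coefficients are bounded on $\mathbb H$, and for large $t$
$$|\phi_j-P_j|\le|q|^N\quad\text{if }|v|\le|q|.\tag{5.4}$$
Consider the polynomial equations
$$q^4X_{j+1}-P_j(q^2X_j,z)=q^NW_j,\qquad j=0,\dots,M-1,\tag{5.5}$$
in the unknowns $X_0,\dots,X_M,W_0,\dots,W_{M-1}\in\mathbb C^n$. Their coefficients are bounded and holomorphic on $\mathbb H$.

For large $z\in\Gamma_{\theta_*}$, put $X_j=q^{-4}(y^*(b_j)-Y_j)$. Then $|X_j|\le1$ by (5.2), and $q^4X_{j+1}=\phi_j(q^2X_j,z)$. By (5.4), the equations (5.5) hold with $|W_j|\le1$.

Theorem 4.2 now applies. For all large real $z$ outside a thin set, (5.5) has a solution with $|X_j|,|W_j|\le e^{\delta z}$.

On each interval $[b_j,b_{j+1}[$, let $\tilde y$ be the solution of (1.1) with initial value $Y_j+q^4X_j$. By (5.3), it stays within $e^{-\delta z}$ of $Y$. By (5.4) and (5.5), its jumps are at most $2e^{-(N-1)\delta z}$. Apply Corollary 3.4 on $J$ with $\eta=\delta/2$. By the choice of $N$, the solution with initial value $\tilde y(a)$ exists on $J$ and differs from $\tilde y$ by $O(e^{-3\delta z/2})$. With (5.1), this proves the theorem. ∎

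### 5.3. Simple spectrum.

Let $\lambda_1<\dots<\lambda_n$ be the eigenvalues. Choose a Lipschitz matrix $T(x)$ of eigenvectors, real if $A$ is real.

Given $J'=[a,b']\subset J$, let $x_j\in J'$ be a point where the primitives of $\lambda_j$ attain their maximum over $J'$. Put $F_j(x)=\int_{x_j}^x\lambda_j$, so that $F_j\le0$. The *data* of a function $y$ on $J'$ are the $n$ numbers
$$\mathcal D_jy=\big(T(x_j)^{-1}y(x_j)\big)_j .$$
The next lemma says that, once one solution is known, its data can be changed freely.

**Lemma 5.3.** *Given $J'$ and $K,\eta>0$, the following holds for $z\in\mathbb H$ after shrinking.*

*(a) Two solutions on $J'$ which are within $K|z|^{-\kappa}$ of $y_0$ and have the same data coincide.*

*(b) If $y$ is such a solution and $|\xi|\le e^{-4\eta t}$, there is a solution $\tilde y$ with*
$$\mathcal D\tilde y=\mathcal Dy+\xi,\qquad |\tilde y-y|\le e^{3\eta t}|\xi| .$$
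*It is holomorphic in $z$ if $y$ and $\xi$ are.*

*Proof.* The function $F_{j+1}-F_j$ is strictly increasing. It is nonpositive at $x_j$ and nonnegative at $x_{j+1}$. Hence $x_1\le\dots\le x_n$.

Put $x_0=a$, $x_{n+1}=b'$, $\lambda_0=\lambda_1-1$ and $\lambda_{n+1}=\lambda_n+1$. Define
$$W=F_1\ \text{on }[a,x_1],\qquad W=\max(F_j,F_{j+1})\ \text{on }[x_j,x_{j+1}],\qquad W=F_n\ \text{on }[x_n,b'] .$$
Then $W$ is Lipschitz and nonpositive, and it vanishes at $x_1,\dots,x_n$. Moreover $\lambda_j\le W'\le\lambda_{j+1}$ almost everywhere on $[x_j,x_{j+1}]$, for $0\le j\le n$.

Replace $W'$ by a convex combination of itself and $(\lambda_j+\lambda_{j+1})/2$, with a small weight on the latter. We obtain a function $V$ and a number $\nu>0$ with
$$|V-W|\le\eta,\qquad \lambda_j+\nu\le V'\le\lambda_{j+1}-\nu\quad\text{on }[x_j,x_{j+1}].$$
In particular, $\lambda_i\le V'-\nu$ to the right of $x_i$ and $\lambda_i\ge V'+\nu$ to its left. So, for $x'$ between $x_i$ and $x$,
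$$\big|e^{z(F_i(x)-F_i(x'))}\big|\,e^{t(V(x')-V(x))}\le e^{-\nu t|x-x'|}.\tag{5.6}$$

Write $\tilde y=y+Tw$. The system becomes $w_i'=z\lambda_iw_i+N_i(x,w,z)$. Here $N$ vanishes at $w=0$ and has Lipschitz constant $O(|z|^{1-\kappa})$ for $w=O(|z|^{-\kappa})$. Our boundary value problem is equivalent to
$$w_i(x)=e^{zF_i(x)}\xi_i+\int_{x_i}^xe^{z(F_i(x)-F_i(x'))}N_i(x',w(x'),z)\,dx' .$$

Use the norm $\|w\|=\sup|w|e^{-tV}$. By (5.6), the first term has norm at most $e^{\eta t}|\xi|$. The integral operator has Lipschitz constant $O(|z|^{1-\kappa}/t)$, which is at most $\frac12$ after shrinking. Taking $\xi=0$ proves (a).

On the ball $\|w\|\le2e^{\eta t}|\xi|$, we have $|w|\le2e^{2\eta t}|\xi|\le2e^{-2\eta t}$. The contraction principle applies on this ball and gives (b). The successive approximations are holomorphic in $z$, and so is their limit. ∎

*Proof of Theorem 5.2.* We show by induction on $j$ that there is a solution on $[a,b_j]$, holomorphic in $z$ on some $\mathbb H$, with
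$$|y-Y|\le e^{-4\delta t}.\tag{5.7}$$
For $j=0$, take $y(a)=Y(a)$.

Assume (5.7) on $[a,b_j]$. By (5.3), the solution extends to $J'=[a,b_{j+1}]$ with $|y-Y|\le e^{-3\delta t}$. Apply Lemma 5.3(b) on $J'$, with $\eta=\delta/6$ and $\xi=\mathcal D(Y-y)$. It gives a solution $\tilde y$, holomorphic in $z$, such that
$$\mathcal D\tilde y=\mathcal DY,\qquad |\tilde y-Y|\le e^{-2\delta t}.$$

It remains to recover the lost accuracy. For large $z\in\Gamma_{\theta_*}$, apply Lemma 5.3(b) to the solution $y^*$ of (5.2), with $\xi=\mathcal D(Y-y^*)$. This gives a solution with data $\mathcal DY$ which is within $Ce^{-9\delta t/2}$ of $Y$. By Lemma 5.3(a), that solution is $\tilde y$.

Each component of $(\tilde y-Y)(x,\cdot)$ is thus bounded by $1$ on $\mathbb H$ and is $O(e^{-9\delta t/2})$ along $\Gamma_{\theta_*}$. Lemma 4.1(b) gives (5.7) for $\tilde y$, on a smaller domain which does not depend on $x$. This completes the induction.

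Suppose finally that the system and the quasi-solution are real. For real $z$, $\operatorname{Im}y$ is flat. Apply Lemma 5.3(b) with a small $\eta$ and $\xi=-i\operatorname{Im}\mathcal Dy$. The new solution has the same data as its complex conjugate, so it is real by Lemma 5.3(a). ∎

## 6. Applications.

### 6.1. Smooth canards.

A canard is *smooth* if each of its derivatives in $x$ is bounded.

**Theorem 6.1.** *Let $y_0$ be an analytic slow curve on $J$. Suppose that $A(x)$ has real eigenvalues and that $\det A\not\equiv0$. The following assertions are equivalent.*

*(a) Each turning point has a neighbourhood in $J$ on which there is a smooth canard, at least for some sequence $\varepsilon\to0$.*

*(b) The formal solution has no poles on $J$.*

*(c) There is a smooth canard on $J$, for all small $\varepsilon$ outside a thin set.*

*If the eigenvalues are simple, these assertions imply (c) for all small $\varepsilon$, with a real canard when $\Phi$ and $y_0$ are real.*

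*Proof.* Assertion (c) contains (a). If (b) holds, Lemma 3.2 gives a quasi-solution, and Theorems 5.1 and 5.2 apply. Differentiating the equation shows that all derivatives of $y-y^0$ are flat. This proves (c) and the last sentence.

Assume (a) on a compact interval $I$. Suppose by induction that $y_0,\dots,y_{k-1}$ have no poles on $I$, and put $w=y-\sum_{j<k}\varepsilon^jy_j$. Let $\nu$ be the highest order of a zero of $\det A$ on $I$. By Cramer's rule and Taylor's formula,
$$d:=\|w\|_{C^0}\le C\|Aw\|_{C^\nu}.$$
All derivatives of $w$ are bounded, so interpolation gives $\|w\|_{C^{\nu+1}}\le Cd^{1-\eta}$ with $\eta=1/(4k)$. With $g_k$ as in Lemma 3.2, the equation reads
$$Aw=\varepsilon^kg_k+O\big(\varepsilon^{k+1}+\varepsilon d^{1-\eta}+d^{2-2\eta}\big)\quad\text{in }C^\nu(I).$$

Since $d\to0$, this first gives $d=O(\varepsilon^k)$, and then $\varepsilon^{-k}Aw\to g_k$ in $C^\nu$. Thus $\operatorname{adj}(A)g_k$ is a limit in $C^\nu$ of smooth multiples of $\det A$. It follows that $y_k=A^{-1}g_k$ has no poles on $I$. ∎

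At a generic point of loss of stability, smoothness need not be assumed.

**Proposition 6.2.** *In the setting of Theorem 6.1, let $0$ be a simple zero of $\det A$, and suppose that the vanishing eigenvalue satisfies $\lambda'(0)>0$. Suppose that, for a sequence $\varepsilon\to0$, there are solutions on a fixed interval around $0$ with $y-y_0=O(\varepsilon^\kappa)$, where $\frac12<\kappa\le1$. Then the formal solution has no pole at $0$.*

*If $\Phi=A(x)y+\varepsilon P(x,y,\varepsilon)$, any canard on such an interval suffices.*

*Proof.* An analytic change of basis near $0$ splits $A$ into $\lambda$, a stable block and an unstable block. With $w$ as above, we have $\varepsilon w'=Aw+f$, where
$$f=-\varepsilon^kg_k+O(\varepsilon^{k+1}+\varepsilon^\kappa|w|).$$
In the last case of the statement, this holds with $\kappa=1$.

Use variation of constants from the left for the stable block, from the right for the unstable block, and from both ends towards $0$ for the $\lambda$-component. For small nested intervals $I'\Subset I$ around $0$, we get
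$$\sup_{I'}|w|\le C\varepsilon^{-1/2}\sup_I|f|+Ce^{-c/\varepsilon}.$$
Finitely many repetitions give $w=O(\varepsilon^{k-1/2})$, so that $f=-\varepsilon^k(g_k+o(1))$.

Multiply the $\lambda$-component of the equation by $\exp(-\frac1\varepsilon\int_0^x\lambda)$ and integrate across $0$. Laplace's method shows that this component of $g_k$ vanishes at $0$. Hence $y_k$ has no pole there. ∎

### 6.2. Non-smooth canards at degenerate turning points.

At a multiple turning point, a local canard can exist even though the formal solution has poles [8]. In the next theorem the eigenvalues may vanish to different orders, so that several inner scales are present.

**Theorem 6.3.** *Suppose that $A(x)$ has real eigenvalues on $J$, and that one of the following holds.*

*(i) The system is affine. The zeros of $\det A$ are interior to $J$. At each zero $x_*$, every eigenvalue which vanishes there has the sign of $x-x_*$ nearby.*

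*(ii) $\Phi=A(x)y+\varepsilon P(x,y,\varepsilon)$, where $P$ and $\partial_yP$ are holomorphic and bounded for $|y|<\rho$. The matrix $A$ is diagonal, $a<0<b$, and $x\lambda_j(x)>0$ for all $j$ and all $x\ne0$.*

*Suppose that, for all small $\varepsilon>0$ outside a thin set, there is a bounded solution on a fixed interval around each turning point, with $|y|<\rho$ in case (ii). Then there is a bounded solution on $J$ for all small $\varepsilon$ outside a thin set.*

*If the eigenvalues are simple, there is one for every small $\varepsilon$ for which the local solutions exist.*

*Proof.* We construct a quasi-solution. Away from the turning points, we use the realizations $\tilde y^l$ of the formal solution. Let $0$ be a turning point, and let $r>0$ be small.

*Reduction.* In case (i), a holomorphic change of basis separates the eigenvalues vanishing at $0$ from the others. A formal transformation $\hat T$ then makes the system block diagonal [16]. Its off-diagonal blocks solve Riccati equations whose linear parts are invertible, because the two spectra are disjoint. So $\hat T$ is Gevrey by Lemma 3.2, and its realizations split the system up to flat errors.

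The formal solution of the invertible block has no pole, and we use its realizations. Flat errors in the coefficients do no harm, since all functions below are $O(e^{C|z|^\gamma})$ with $\gamma<1$. In both cases, we may therefore assume that all eigenvalues vanish at $0$.

The Puiseux series of the eigenvalues are real on both sides of $0$, so they are power series. Thus
$$x\lambda_j(x)=c_jx^{p_j}(1+O(x)),\qquad c_j>0,\quad p_j\ge2\text{ even}.$$

*Solutions coming from each side.* Put $p=\max p_j$ and $\varphi=\pi/(8p)$. Use the three sectors given by
$$I_0=\,]-\tfrac\pi3,\tfrac\pi3[,\qquad I_{\pm1}=\pm\,]\tfrac\pi4,\tfrac\pi2+\varphi[ .$$
Let $y^l_+$ be the solution equal to $\tilde y^l$ at the point $re^{-il\varphi}$. Continue it to $x\in[0,r]$, first radially down to modulus $x$, then along a circular arc.

For $l=1$ and small $r$, the argument of $z\,x\lambda_j(x)$ stays in a compact subset of $]0,\frac\pi2[$ on the radial part and of $]0,\pi[$ on the arc. The case $l=-1$ is symmetric, and the case $l=0$ is immediate. Along all these paths we therefore have
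$$\operatorname{Re}\big(z\lambda_j(x)\,dx\big)\le-c\,|z|\,|x|^{p-1}|dx| .\tag{6.1}$$

In case (i), Lemma 3.3 bounds the propagators along the paths by $e^{C|z|^\gamma}$, and hence bounds $y^l_+$ in the same way. In case (ii), apply variation of constants to each component, and cut the path where $|x|=|z|^{-1/p}$. This shows that $y^l_+$ exists and is $O(|z|^{-1/p})$. Gronwall's lemma shows that the propagators for differences of solutions are bounded.

It follows first that $y^l_+-\tilde y^l$ is flat at $x=r$. Using the real segment, it then follows that $y^{\pm1}_+-y^0_+$ is flat on $[0,r]$, for $z$ in the overlap of the two sectors. Starting from $-re^{-il\varphi}$, we obtain solutions $y^l_-$ on $[-r,0]$ with the same properties.

*Matching.* Let $y$ be the given local solution. For real $z$, the difference $y-y^0_+$ is bounded at $r$. It decreases exponentially from $r$ to $r/2$, and then grows by a factor at most $e^{Cz^\gamma}$. So it is flat on $[0,r/2]$. Likewise, $y-y^0_-$ is flat on $[-r/2,0]$.

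The jumps $f^l=y^l_+(0)-y^l_-(0)$ thus satisfy the hypotheses of Lemma 3.5. They are flat on slightly smaller sectors, which still cover $|\arg z|\le\pi/2$.

Doing this at every turning point gives a quasi-solution on $J$. Its component $y^0$ is bounded for the values of $\varepsilon$ at which the local solutions exist. Theorems 5.1 and 5.2 complete the proof. ∎

### 6.3. Ackerberg–O'Malley resonance.

Consider the system
$$\varepsilon u''-F(x,\varepsilon)u'+G(x,\varepsilon)u=0,\qquad u\in\mathbb R^n,\tag{6.2}$$
where $F$ and $G$ are real matrices, analytic near $J\times\{0\}$. *Matkowsky's condition* [11] is the existence of a formal solution $\sum u_k(x)\varepsilon^k$ with all $u_k$ real analytic on $J$ and $u_0\not\equiv0$.

**Theorem 6.4.** *Suppose that $F(x,0)$ has real eigenvalues on $J$, that $\det F(x,0)\not\equiv0$, and that Matkowsky's condition holds. Then, for all small $\varepsilon>0$ outside a thin set, (6.2) has a real solution which tends to $u_0$ uniformly on $J$, together with all its derivatives.*

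*Proof.* We first replace the formal solution by a Gevrey one with the same first term. Let $U$ be a small simply connected neighbourhood of $J$ in which all zeros of $\det F(x,0)$ lie on $J$.

By Lemma 3.2, the equation $\varepsilon R'=FR-G-\varepsilon R^2$ has a formal solution $\hat R$ which is Gevrey away from these zeros. For any formal solution $\hat u$ of (6.2), the series $\hat w=\hat u'-\hat R\hat u$ satisfies $\varepsilon\hat w'=(F-\varepsilon\hat R)\hat w$, so $\hat w=0$. Hence the formal solutions are the series $\hat Z\hat c$, where $\hat c\in\mathbb C[[\varepsilon]]^n$, $\hat Z'=\hat R\hat Z$, and $\hat Z$ is the identity at a regular base point. Picard iteration in a Banach algebra of Gevrey series shows that $\hat Z$ is Gevrey along paths avoiding the zeros.

The coefficients of $\hat Z\hat c$ are holomorphic on $U$ exactly when they are single valued and $\oint(x-x_*)^j\hat Z\hat c\,dx=0$ for all $j\ge0$ and all zeros $x_*$. These conditions are linear equations in $\hat c$ whose coefficients are Gevrey series.

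The Gevrey series with constant coefficients form a discrete valuation ring $\mathcal G$ with uniformizer $\varepsilon$. The solutions of our linear equations in $\mathcal G^n$ form a direct summand. A basis of it also generates the solutions in $\mathbb C[[\varepsilon]]^n$, because the rank of a linear system does not change under field extension. Expand the given $\hat c$ in this basis, and replace each coordinate by its constant term. We obtain a formal solution with first term $u_0$, holomorphic on $U$. It is Gevrey near $J$ by the maximum principle.

The pair $(u,u')$ satisfies an affine system (1.1) with
$$A(x)=\begin{pmatrix}0&0\\-G(x,0)&F(x,0)\end{pmatrix},$$
whose eigenvalues are real. Apply Lemma 3.2(b) and Theorem 5.1, and take the real part. The derivatives are treated as in Theorem 6.1. ∎

## 7. Historical remarks.

The resonance phenomenon was found by Ackerberg and O'Malley [1], and the formal condition is due to Matkowsky [11]. For a scalar equation with one simple turning point, its sufficiency was proved by Sibuya [15] when the coefficients are analytic in a disc containing the interval, and by Lin [10] without that restriction. Turning points of higher order were treated in [7, 5, 8]. Theorem 6.4 allows systems and any number of turning points. In the scalar situations of those papers, the conclusions hold for all small $\varepsilon$, whereas Theorem 6.4 leaves out a thin set.

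For scalar nonlinear equations, the passage from local to global canards is due to Fruchard and Schäfke [7] in the smooth case and to De Maesschalck [6] in the non-smooth case. Theorems 7.1 and 7.2 of [8] add a formal criterion by means of combined expansions. Case (ii) of Theorem 6.3 extends the local-to-global part of the first of these to systems. Overstable solutions with control parameters are constructed in [3] for scalar equations and in [4], locally, for systems. We know of no earlier local-to-global theorem for systems.

Several ideas are borrowed. The Phragmén–Lindelöf principle in $\varepsilon$ is already the mechanism behind the scalar results of [7, 8], where it is applied to a Wronskian or to the difference of two solutions. Families of functions with flat differences and the Cauchy–Heine integral come from Ramis–Sibuya theory, as in [4, 8]. The scaling in Lemma 3.3 is a standard device for weakly hyperbolic systems. Lemma 5.3 is a Lyapunov–Perron argument with a weight suited to our problem. To our knowledge, the combination of the Ahlfors–Heins theorem with elimination for valued fields in Theorem 4.2 is new, as is the continuation argument of Section 5.3.

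Two questions remain open here. We do not know whether every non-smooth local canard of a nonlinear system, at an arbitrary point of loss of stability, comes from a quasi-solution. Nor do we know how large the exceptional set of Theorem 5.1 can be; Section 2.2 shows only that it can accumulate at $0$.

## References

[1] R. C. Ackerberg, R. E. O'Malley, Boundary layer problems exhibiting resonance, *Stud. Appl. Math.* 49 (1970) 277–295.

[2] L. Ahlfors, M. Heins, Questions of regularity connected with the Phragmén–Lindelöf principle, *Ann. of Math.* 50 (1949) 341–346.

[3] É. Benoît, A. Fruchard, R. Schäfke, G. Wallet, Solutions surstables des équations différentielles complexes lentes-rapides à point tournant, *Ann. Fac. Sci. Toulouse Math.* 7 (1998) 627–658.

[4] M. Canalis-Durand, J.-P. Ramis, R. Schäfke, Y. Sibuya, Gevrey solutions of singularly perturbed differential equations, *J. Reine Angew. Math.* 518 (2000) 95–129.

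[5] P. De Maesschalck, Ackerberg–O'Malley resonance in boundary value problems with a turning point of any order, *Commun. Pure Appl. Anal.* 6 (2007) 311–333.

[6] P. De Maesschalck, On maximum bifurcation delay in real planar singularly perturbed vector fields, *Nonlinear Anal.* 68 (2008) 547–576.

[7] A. Fruchard, R. Schäfke, Overstability and resonance, *Ann. Inst. Fourier* 53 (2003) 227–264.

[8] A. Fruchard, R. Schäfke, Développements asymptotiques combinés et points tournants d'équations différentielles singulièrement perturbées, arXiv:1003.4110 (2010). See also *Composite Asymptotic Expansions*, Lecture Notes in Math. 2066, Springer, 2013.

[9] W. K. Hayman, Questions of regularity connected with the Phragmén–Lindelöf principle, *J. Math. Pures Appl.* 35 (1956) 115–126.

[10] C.-H. Lin, The sufficiency of the Matkowsky condition in the problem of resonance, *Trans. Amer. Math. Soc.* 278 (1983) 647–670.

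[11] B. J. Matkowsky, On boundary layer problems exhibiting resonance, *SIAM Rev.* 17 (1975) 82–100.

[12] A. I. Neishtadt, Persistence of stability loss for dynamical bifurcations I, II, *Differential Equations* 23 (1987) and 24 (1988).

[13] A. Robinson, *Complete Theories*, North-Holland, 1956.

[14] M. A. Shishkova, Examination of a system of differential equations with a small parameter in the highest derivatives, *Soviet Math. Dokl.* 14 (1973) 483–487.

[15] Y. Sibuya, A theorem concerning uniform simplification at a transition point and the problem of resonance, *SIAM J. Math. Anal.* 12 (1981) 653–668.

[16] W. Wasow, *Linear Turning Point Theory*, Springer, 1985.

[17] V. Weispfenning, Quantifier elimination and decision procedures for valued fields, in *Models and Sets*, Lecture Notes in Math. 1103, Springer, 1984, 419–472.
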